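# The Bounded-PMEPR Capacity of Arbitrary OFDM Allocations and an Order-Optimal Encoder

Claude

*Autonomous unpublished manuscript*

**Abstract**—In this study, we determine which resource allocations for orthogonal frequency-division multiplexing (OFDM) support codes with positive rate and bounded peak-to-mean-envelope-power ratio (PMEPR). For any family of allocations, the supremum of the rates attainable with bounded PMEPR is the fraction $f$ of the subcarriers that can be covered by boundedly many generalized arithmetic progressions of bounded rank and linear size. The corresponding Gaussian-channel capacity is $f\log(1+\mathrm{SNR}/f)$ per subcarrier. Hence, positive rate and bounded PMEPR are compatible on $n$ subcarriers if and only if order $n^3$ of their third-order intermodulation products fall inside the allocation. We also bound the optimal PMEPR of every finite allocation from both sides through its Dirichlet kernel. Finally, if an arbitrarily small fraction of the symbols may be attenuated, we determine the optimal PMEPR of every allocation up to a constant factor and an arbitrarily small change of rate. A randomized polynomial-time encoder attains it.

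**Index Terms**—Additive energy, capacity, complementary sequences, discrepancy, non-contiguous resource allocation, peak-to-average-power ratio.

## I. Introduction

An OFDM symbol is a trigonometric polynomial whose frequencies are chosen by a scheduler and whose coefficients are chosen by an encoder. Its peak power dictates the back-off of the amplifier. Complementary sequences (CSs) keep the PMEPR at or below 3 dB [1], and Davis and Jedwab organized them into Reed-Muller cosets [2]. Şahin and Yang [3] extended this construction to many constellations and to non-contiguous supports, and supplied an encoder and a decoder. However, the rates of these codes vanish as the length grows, and their supports have a special form. In this study, we ask what the best code can achieve on an *arbitrary* allocation.

For contiguous allocations, good codes are known to exist. Paterson and Tarokh obtained asymptotically good codes with PMEPR $O(\log n)$ [4]. By using Spencer's theorem [5], Sharif and Hassibi obtained constant PMEPR at the cost of one sign per subcarrier [6]. They later reduced the redundancy by sharing a sign within a block [7]. Polyanskiy and Wu showed that the peak power must grow if capacity is approached very closely [8]. The capacity of amplitude-limited OFDM was bounded through volumes in [9]. On a sparse allocation, the method of [6] gives an upper bound that is logarithmic in the inverse density. To our knowledge, no general converse or criterion for bounded PMEPR has been available.

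Additive combinatorics entered this subject with Boche and Farrell [10], who showed that arithmetic progressions obstruct tone reservation when every data vector must be compensated. We find the opposite for coding: progressions are necessary.

Our converse uses the exponential of a Gaussian field as a test function, in the tradition of Riesz products. Bilyk, Neumayer, and Ullrich [11] used the second moment of such an exponential to solve the small ball problem for the Brownian sheet. Wengiel [12] controlled the nonlinear part of a random Riesz product in mean square. These studies concern specific hyperbolic systems. The main new step here is an inverse statement for all frequency sets: whenever the second-moment argument fails, there is a construction with low PMEPR. That step starts from the known fact that a set on which a Fourier transform is large has large additive energy (see [13]).

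### A. Contributions and Organization

**Two-sided bounds for every allocation:** Theorem 1 places the optimal PMEPR between $\Lambda$ and $\Lambda^2\log(2\Lambda)$, up to constants, for an explicit kernel parameter $\Lambda$. Neither exponent can be improved.

**Exact rate and capacity:** Theorem 2, the main result, gives both limits under bounded PMEPR. Its capacity converse covers every scheme confined to the allocation, including precoding, tone reservation, and clipping with filtering.

**An order-optimal encoder:** Theorem 3 determines the optimal PMEPR within a constant factor when a small fraction of the symbols may be attenuated.

Section II gives the definitions and the cited results. Sections III and IV establish Theorems 1 and 2. Section V treats the encoder and decoder, and Section VI concludes. The longer proofs are in the appendices.

*Notation:* We write $\chi_s(t)=e^{2\pi ist}$ for $t\in\mathbb R/\mathbb Z$, and $\mu$ for Lebesgue measure. The restriction of a vector $x$ to $U$ is $x_U$, and $\|x\|$ is its Euclidean norm. Logarithms are natural unless a base is shown. The positive constants $c,C$ may change between occurrences and never depend on the allocation.

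## II. Preliminaries and Definitions

### A. Allocations, Codes, and PMEPR

An *allocation* is a set $S\subset\mathbb Z$ of $n$ subcarriers. The peak amplitude of $x\in\mathbb C^S$ is
$$\|x\|_\infty=\max_t\Big|\sum_{s\in S}x_s\chi_s(t)\Big|.$$
Fix a constellation $Q=-Q$ of $q$ non-zero points with largest modulus $1$. This includes even-order PSK and square QAM.

A *code* is a non-empty set $\mathcal C\subset Q^A$, where $A\subset S$ is a fixed active set and the other subcarriers are silent. Its *rate* is $n^{-1}\log_q|\mathcal C|$. Its *PMEPR* is the maximum of $\|x\|_\infty^2$ divided by the mean of $\|x\|^2$ over $\mathcal C$. Let $P^*(S,R)$ be the least PMEPR at rate at least $R$, and let $R^*(S,P)$ be the largest rate at PMEPR at most $P$.

A code is *$\tau$-distorted* if each codeword $x$ is sent as a vector $x'$ with $|x'_s|\le|x_s|$ for all $s$, and $x'_s=x_s$ for all but at most $\tau n$ indices. Its PMEPR is computed from the transmitted vectors. We denote the corresponding infimum by $P^*_\tau(S,R)$.

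For the Gaussian channel, let $Z$ have independent $\mathcal{CN}(0,1)$ entries and let $\gamma>0$ be the SNR. We define
$$\mathrm{Cap}(S,P)=\sup\ n^{-1}I(X;X+Z),$$
where the supremum is over all random $X\in\mathbb C^S$ with $\mathbb E\|X\|^2\le\gamma n$ and $\|X\|_\infty^2\le P\,\mathbb E\|X\|^2$ almost surely.

### B. Kernel and Additive Energy

For a finite non-empty $U\subset\mathbb Z$, let
$$\rho_U(t)=\frac1{|U|}\Big|\sum_{s\in U}\chi_s(t)\Big|.$$
By Parseval's identity, $dF_U=|U|\rho_U^2\,dt$ is a probability measure.

**Definition 1.** $\Lambda(U)$ is the unique $\Lambda>0$ with $\int\cosh(\Lambda\rho_U)\,dF_U=2$. For $0\le r<1$,
$$\Lambda_r(S)=\max\{\Lambda(U):U\subset S,\ |U|\ge(1-r)n\}.$$

**Definition 2.** $U$ is *$B$-concentrated* if there are $\delta\in(0,1)$ and $L\le B\delta^2$ such that
$$|U|\,\delta^4\,\mu\{\rho_U>\delta\}\ge4e^{-L}.\tag{1}$$

Parseval's identity gives $|U|\delta^2\mu\{\rho_U>\delta\}\le1$. Thus, (1) forces $L\ge\log(4/\delta^2)>1$.

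The *additive energy* $E(U)$ is the number of solutions of $s_1+s_2-s_3=s_4$ in $U$. It counts the third-order intermodulation products that land in $U$. Put $\kappa(U)=|U|^3/E(U)\in[1,|U|]$.

**Lemma 1.** *We have $\log(1+2\kappa(U))\le\Lambda(U)\le\sqrt{2\kappa(U)}$. Moreover, $U$ is $B$-concentrated for $B=C\Lambda(U)^2\log(2\Lambda(U))$, where $C$ is absolute.*

*Proof.* We drop $U$ from the notation. Note that $\int\rho^2dF=1/\kappa$. Integrating
$$\Lambda^2\rho^2/2\le\cosh(\Lambda\rho)-1\le\rho^2(\cosh\Lambda-1)$$
gives $\Lambda^2\le2\kappa$ and $\cosh\Lambda\ge1+\kappa$. This proves the first claim, and in particular $\Lambda>1$.

If $F\{\rho>\delta\}\le e^{-2\Lambda\delta}$ held for all $\delta\in[1/(2\Lambda),1)$, we would have
$$2=1+\int_0^1\Lambda\sinh(\Lambda\delta)F\{\rho>\delta\}\,d\delta\le\cosh\tfrac12+\tfrac12e^{-1/2}<2.$$
Hence, some $\delta$ in this range satisfies $|U|\mu\{\rho>\delta\}\ge F\{\rho>\delta\}>e^{-2\Lambda\delta}$. Then (1) holds with $L=2\Lambda\delta+\log(4/\delta^4)$, and $L/\delta^2\le4\Lambda^2(1+\log(64\Lambda^4))$. ∎

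### C. Progressions

A *progression* of rank $d$ and volume $\ell_1\cdots\ell_d$ is a set
$$\Big\{s_0+\sum_{i=1}^dT_ik_i:\ k_i\in\{0,\dots,\ell_i-1\}\Big\}\subset\mathbb Z.$$
Contiguous bands and combs have rank one, and interlaces have rank two.

**Definition 3.** Let $f_K(S)$ be the largest fraction of $S$ covered by at most $K$ progressions, each of rank at most $K$ and volume at most $Kn$. The *structured fraction* of a family $(S_j)$ with $|S_j|\to\infty$ is
$$f=\lim_{K\to\infty}\liminf_{j\to\infty}f_K(S_j).$$

### D. Known Results

**(F1)** *Sudakov's inequality* [14]. If $N\ge2$ complex vectors $x$ have pairwise distances at least $\Delta$ and $g$ is a standard complex Gaussian vector, then $\mathbb E\max_x\mathrm{Re}\langle x,g\rangle\ge c\Delta\sqrt{\log N}$.

**(F2)** *Gaussian correlation inequality* [15]. The standard Gaussian measure of a finite intersection of closed symmetric convex sets is at least the product of their measures.

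**(F3)** *Partial coloring* [16]. Let $\alpha,\tau>0$ and $y\in[-1,1]^k$. Let $\mathcal K\subset\mathbb R^k$ be symmetric and convex with Gaussian measure at least $e^{-\alpha k}$. There is $z\in C(\alpha,\tau)\mathcal K$ such that $y+z\in[-1,1]^k$ and all but at most $\tau k$ entries of $y+z$ are $\pm1$. Given a weak separation oracle, $z$ can be found in randomized polynomial time.

**(F4)** *Balog-Szemerédi-Gowers, Plünnecke-Ruzsa, and Freiman theorems* [17]. Let $\Gamma$ be a finite subset of an abelian group with $E(\Gamma)\ge|\Gamma|^3/D$, where $D\ge2$. There is $\Gamma'\subset\Gamma$ with $|\Gamma'|\ge D^{-C}|\Gamma|$ and $|\Gamma'+\Gamma'-\Gamma'|\le D^C|\Gamma'|$. If the group is $\mathbb Z$, then $\Gamma'$ lies in a progression of rank at most $C(D)$ and volume at most $C(D)|\Gamma'|$.

**(F5)** *Slicing theorem* [18]. A convex body in $\mathbb R^N$ whose uniform distribution has identity covariance has volume at least $c^N$.

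## III. PMEPR Bounds from the Kernel

The first lemma shows that a signal with a small peak cannot follow Gaussian data on a set with large $\Lambda$, whatever is sent on the remaining subcarriers.

**Lemma 2.** *Let $\emptyset\ne U\subset S$, and let $g\in\mathbb C^U$ be standard complex Gaussian. Let $X\in\mathbb C^S$ have any joint distribution with $g$, subject to $\mathbb E\|X\|^2\le n$ and $\|X\|_\infty^2\le Pn$. Then*
$$\mathbb E|\langle X_U,g\rangle|\le4n\big(P/\Lambda(U)\big)^{1/4}.$$

The second lemma works in the opposite direction.

**Lemma 3.** *Let $0<\theta\le1$. Suppose that every $U\subset S$ with $|U|\ge\theta n$ is $B$-concentrated. Then there is $A\subset S$ with $|S\setminus A|<\theta n$ and the following property. For every partition of $A$ into blocks of size at most $b$, and every $x\in\mathbb C^A$ with $\max_s|x_s|\le1$, the blocks of $x$ can be multiplied by signs so that the result $x'$ satisfies*
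$$\|x'\|_\infty^2\le C(\theta)\,b^2Bn.$$

The proofs are given in Appendices A and B.

**Lemma 4.** *For $0<\eta<1$, there are $\beta\in(0,1]$ and $\tau_0\in(0,\eta]$, depending only on $Q$ and $\eta$, with the following property. If $\tau\le\tau_0$ and $|S\setminus U|\le(R-\eta)n$, then every $\tau$-distorted code of rate at least $R$ has at least $q^{\eta n/2}$ transmitted vectors whose restrictions to $U$ are at least $\beta\sqrt n$ apart.*

*Proof.* The codewords have at least $q^{\eta n}$ distinct restrictions to $U$. Choose $0<\beta_0\le\min(\eta,1/2)$ with $H(\beta_0)+\beta_0\log q\le(\eta/2)\log q$, where $H$ is the binary entropy. A Hamming ball of radius $\beta_0n$ contains at most $q^{\eta n/2}$ restrictions. Greedy selection therefore gives at least $q^{\eta n/2}$ restrictions that pairwise differ in more than $\beta_0n$ places. Take $\tau_0=\beta_0/4$ and $\beta=d_Q\sqrt{\beta_0/2}$, where $d_Q\le2$ is the minimum distance of $Q$. ∎

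**Theorem 1.** *Let $0<\eta\le R\le1-2\eta$. For every allocation $S$,*
$$c\,\Lambda_{R-\eta}(S)\ \le\ P^*(S,R)\ \le\ C\,\Lambda_{R+\eta}(S)^2\log\big(2\Lambda_{R+\eta}(S)\big),$$
*where $c,C$ depend only on $Q$ and $\eta$. The lower bound holds for all $R\in[\eta,1]$.*

*Proof.* Consider a code of rate at least $R$ and PMEPR $P$. Its codewords satisfy $\|x\|^2\le n$ and $\|x\|_\infty^2\le Pn$. Let $U$ attain $\Lambda_{R-\eta}(S)$, and let $X$ maximize $\mathrm{Re}\langle x_U,g\rangle$ over the vectors from Lemma 4. By (F1) and Lemma 2,
$$cn\le\mathbb E\,\mathrm{Re}\langle X_U,g\rangle\le4n\big(P/\Lambda(U)\big)^{1/4}.$$
This is the lower bound.

For the upper bound, we show that
$$P^*(S,R)\le CB\quad\text{if every }U\subset S\text{ with }|U|\ge(1-R-\eta)n\text{ is }B\text{-concentrated}.\tag{2}$$
The theorem then follows from Lemma 1. If $n<2/\eta$, the code $Q^S$ suffices. Otherwise, apply Lemma 3 with $\theta=1-R-\eta\ge\eta$ and $b=\lceil2/\eta\rceil$. We obtain $|A|>(R+\eta)n$, and we split $A$ into $k=\lceil|A|/b\rceil\le\eta n$ blocks. Block sign changes divide $Q^A$ into $q^{|A|}2^{-k}\ge q^{Rn}$ classes. Choose from each class a vector with $\|x\|_\infty^2\le CBn$. Each such vector has $\|x\|^2\ge cn$, which proves (2). ∎

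## IV. Rate and Capacity under Bounded PMEPR

**Theorem 2 (Main Theorem).** *Let $(S_j)$ be any family of allocations with $|S_j|\to\infty$, and let $f$ be its structured fraction. For every constellation $Q$ as in Section II and every SNR $\gamma>0$,*
$$\lim_{P\to\infty}\liminf_{j\to\infty}R^*(S_j,P)=f,$$
$$\lim_{P\to\infty}\liminf_{j\to\infty}\mathrm{Cap}(S_j,P)=f\log\Big(1+\frac\gamma f\Big),$$
*where the last expression is $0$ for $f=0$.*

*Proof.* Write $S=S_j$ and $\psi(r)=r\log(1+\gamma/r)$, with $\psi(0)=0$. The function $\psi$ is continuous and increasing.

*Achievability.* Let $0<f'<f$. Choose $K$ and $\varepsilon>0$ such that $f_K(S_j)\ge f'+2\varepsilon$ for all large $j$. Let $S'$ be the covered part of $S$. Any $U\subset S'$ with $|U|\ge\varepsilon|S'|$ has a subset $U'$ of size at least $\varepsilon^2n/K$ inside one progression. Since $|U'+U'|\le2^KKn$, the Cauchy-Schwarz inequality gives
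$$E(U)\ge|U'|^4/|U'+U'|\ge c(K,\varepsilon)\,n^3.\tag{3}$$
By Lemma 1, all such $U$ are $C(K,\varepsilon)$-concentrated. Apply Lemma 3 to $S'$ with $\theta=\varepsilon$, and shrink the resulting set $A$ to $\lfloor f'n\rfloor$ elements. Split it into $k=\lceil|A|/b\rceil$ blocks. As in Theorem 1, we obtain codes of rate at least $f'-1/b-o(1)$ whose PMEPR is bounded independently of $j$.

For the capacity, quantize a Gaussian variable to obtain a finitely supported input of power $\gamma/f'$ and mutual information at least $\log(1+\gamma/f')-1/b$. Let $X\in\mathbb C^A$ have independent entries with this law. Let $X'$ be its signed version from Lemma 3, applied after rescaling. Then $X'$ obeys the power constraint and has bounded PMEPR.

Let $[\cdot]$ denote the class of a vector in $\mathbb C^A$ under block sign changes. The noise is symmetric, so $([X'],[X'+Z])$ and $([X],[X+Z])$ have the same law. Each class has at most $2^k$ members. Therefore,
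$$I(X';X'+Z)\ge I([X];[X+Z])\ge I(X;X+Z)-2k\log2.\tag{4}$$
Letting $b\to\infty$ and $f'\to f$ gives both lower bounds.

*Converse.* Fix $P$, $0<\varepsilon<1/3$, and a large $\kappa_0$. Start with $U=S$. While $|U|\ge\varepsilon n$ and $\kappa(U)<\kappa_0$, (F4) supplies a progression of rank at most $K$ and volume at most $Kn$ that contains at least $n/K$ elements of $U$. Here $K=K(\varepsilon,\kappa_0)$. Remove these elements and repeat. The process stops within $K$ steps, so $|S\setminus U|\le f_K(S)n$. At that point, either $|U|<\varepsilon n$ or, by Lemma 1, $\Lambda(U)\ge\log\kappa_0$.

In the first case, $R^*(S,P)\le1\le f_K(S)+\varepsilon$. In the second case, a code of rate $R\ge f_K(S)+\varepsilon$ has PMEPR at least $c\Lambda_{R-\varepsilon}(S)\ge c\log\kappa_0$ by Theorem 1. This exceeds $P$ for large $\kappa_0$. Thus, $R^*(S,P)\le f_K(S)+\varepsilon$ in both cases.

Now let $X$ be an admissible channel input and $Y=X+Z$. As the channel is memoryless,
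$$I(X;Y)\le n\psi(f_K(S))+I(X_U;Y_U).$$
In the first case, the last term is at most $n\psi(\varepsilon)$.

In the second case, put $W=X/\sqrt\gamma$. For $u>0$, let $Y_u=\sqrt u\,W_U+g$ and $\widehat W=\mathbb E[W_U|Y_u]$, where $g$ is independent standard complex Gaussian noise. Draw $W'$ from the conditional law of $W$ given $Y_u$, conditionally independently of $(W,g)$. Then
$$\mathbb E\langle W'_U,g\rangle=\mathbb E\langle\widehat W,Y_u\rangle-\sqrt u\,\mathbb E\langle\widehat W,W_U\rangle=\sqrt u\,\mathbb E\|W_U-\widehat W\|^2.$$
Since $W'$ has the law of $W$, Lemma 2 bounds the left side. The I-MMSE identity [19] now gives
$$I(X_U;Y_U)=\int_0^\gamma\mathbb E\|W_U-\widehat W\|^2\,du\le8n\sqrt\gamma\,(P/\log\kappa_0)^{1/4},$$
which is at most $\varepsilon n$ for large $\kappa_0$. Take the lower limit in $j$, use $\liminf_jf_K(S_j)\le f$, and let $\varepsilon\to0$. ∎

**Corollary 1.** *A family $(S_j)$ supports codes with bounded PMEPR and rate bounded away from zero if and only if $\liminf_jE(S_j)/|S_j|^3>0$. Every code of rate at least $\eta$ on $S$ has PMEPR at least $c(Q,\eta)\log\big(1+2n^3/E(S)\big)$.*

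*Proof.* By (3) and (F4), the energy condition is equivalent to $f>0$. The second claim follows from Theorem 1 and Lemma 1, since $\Lambda_0(S)=\Lambda(S)$. ∎

### A. Comparisons with CS Constructions and Examples

In the following examples, $R\in(0,1)$ and $Q$ are fixed.

**Example 1 (Random allocations).** Let $S$ be a uniformly random $n$-subset of $\{1,\dots,M\}$, where $n\le M\le n^2$. Then $\mathbb E\,E(S)\le2n^2+2n^3/M+n^4/M\le5n^4/M$. Hence, $\kappa(S)\ge M/(50n)$ with probability at least $0.9$.

On the other hand, every non-empty $U\subset S$ has $\rho_U(t)>1/2$ for $|t|\le1/(8M)$. Thus, $U$ is $4\log(256M/|U|)$-concentrated. Corollary 1 and (2) give
$$P^*(S,R)=\Theta\big(\log(2M/n)\big)$$
with probability at least $0.9$. Here the lower bound of Theorem 1 is attained up to a constant.

**Example 2 (Lacunary allocations).** For $S=\{3,3^2,\dots,3^n\}$, Sidon's inequality $\|x\|_\infty\ge c\sum_s|x_s|$ [20] gives $P^*(S,R)=\Theta(n)$. Since $\Lambda_r(S)\le\sqrt{2n}$, the exponent $2$ in Theorem 1 cannot be reduced.

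**Example 3 (Supports of CSs).** Consider the non-overlapping supports in [3]. If only boundedly many shift parameters are non-zero, the support is a progression of bounded rank and volume $n$. Thus, $f=1$, and every rate below one is attainable with bounded PMEPR.

With rapidly growing shifts, the construction in [3] gives CSs of PMEPR at most $2$ on
$$S=\Big\{\sum_{i=1}^dT_ik_i:k_i\in\{0,1\}\Big\},\qquad n=2^d.$$
In contrast, if $d$ is large and the ratios $T_{i+1}/T_i$ are sufficiently large, then
$$P^*(S,R)=\Theta(d\log d).$$

For the upper bound, the pigeonhole principle shows that all $T_it$ are within $1/(8d)$ of integers on a set of measure at least $(8d)^{-d}$. On this set, $\rho_U>1/2$ for every non-empty $U\subset S$, so (2) applies.

For the lower bound, $\rho_S=\prod_i|\cos\pi T_it|$. As the ratios grow, $(T_it)_i$ becomes equidistributed on the $d$-torus. For even $p\ge2$, the moment $\int\rho_S^p\,dF_S$ therefore tends to
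$$\Big(2\int_0^1\cos^{p+2}(\pi u)\,du\Big)^d\le\min(3/4,\,2/\sqrt p)^d.$$
Put $\Lambda_*=(d\log d)/8$, and split the series of $\cosh$ at $p=\sqrt d$. The limit of $\int(\cosh(\Lambda_*\rho_S)-1)\,dF_S$ is at most
$$(3/4)^d\sqrt d\,\Lambda_*^{\sqrt d}+e^{\Lambda_*}(2d^{-1/4})^d=o(1).$$
Hence, $\Lambda(S)\ge\Lambda_*$. On these supports, the vanishing rate in [3] is thus unavoidable for any code with bounded PMEPR.

## V. Encoder and Decoder

### A. Encoder

Let $\mathcal K=\{x\in\mathbb C^S:\|x\|_\infty\le1\}$. Let $\sigma_s^2=\mathbb E|x_s|^2$, where $x$ is uniform on $\mathcal K$. For $0\le r<1$, let $\sigma(r)$ be the $(\lfloor rn\rfloor+1)$th largest of the $\sigma_s$. The encoder has three phases.

1. *Selection:* Activate the $\lfloor(R+\eta)n\rfloor+1$ subcarriers with the largest $\sigma_s$. Split them into as few blocks of size at most $b=\lceil2/\eta\rceil$ as possible.
2. *Mapping:* Map the message to block vectors $v_1,\dots,v_k$ with entries in $Q$, each specified up to sign.
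3. *Balancing:* Apply (F3) to a dilate of $\{\xi\in\mathbb R^k:\sum_j\xi_jv_j\in\mathcal K\}$. This gives $y\in[-1,1]^k$ with all but at most $\tau k/b$ entries equal to $\pm1$. Transmit $\sum_jy_jv_j$.

**Theorem 3.** *Let $0<\eta\le R\le1-2\eta$ and $0<\tau\le\tau_0(Q,\eta)$. For every allocation $S$,*
$$\frac{c(Q,\eta)}{n\,\sigma(R-\eta)^2}\ \le\ P_\tau^*(S,R)\ \le\ \frac{C(Q,\eta,\tau)}{n\,\sigma(R+\eta)^2}.$$
*For $n\ge2/\eta$, the encoder above attains the upper bound. The lower bound also holds for $\tau=0$ and for all $R\in[\eta,1]$.*

The proof is given in Appendix C. Thus, if any code of rate $R+2\eta$ on $S$ has PMEPR $P$, the encoder achieves rate $R$ with PMEPR $O(P)$.

An oversampled Fourier transform provides the separation oracle. Hence, the balancing phase takes randomized time polynomial in the bandwidth $\max S-\min S+1$. The selection phase needs the $\sigma_s$ only within a constant factor. Such estimates follow from polynomial-time sampling of convex bodies [21].

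If no distortion is allowed, the encoder uses the active set of Lemma 3 and iterates (F3) as in Appendix B. Given that set, it attains the upper bound of Theorem 1 in randomized polynomial time.

### B. Decoder

The receiver needs no side information about the signs. It identifies each received block with its negative. Without distortion, this yields a memoryless channel on the alphabet $Q^b/\{\pm1\}$ whose law does not depend on the selected signs. By (4), the loss is at most two bits per block. Hence, any error-correcting code for this fixed channel can be used with its usual decoder. With distortion, the attenuated blocks must be treated as additional block errors by an outer code.

## VI. Conclusion

In this study, we showed that additive structure decides whether an OFDM allocation can carry data at a positive rate with bounded PMEPR. The subcarriers covered by progressions can be used at essentially full rate, and the others contribute nothing asymptotically. We also gave bounds for every finite allocation and an order-optimal encoder.

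Two limitations remain. The constant-factor result requires $\tau>0$, and for undistorted codes our general bounds are only polynomially related. Also, the constants are not optimized, so we make no claim of a gain over CSs at short lengths.

## Appendix A: Proof of Lemma 2

Put $m=|U|$, $\Lambda=\Lambda(U)$, and $\rho=\rho_U$. If $P>\Lambda$, the Cauchy-Schwarz inequality suffices. Otherwise, let $a=\frac12\sqrt{P/\Lambda}\le\frac12$ and $\lambda^2=a\Lambda$. Translating $S$ changes neither $\|X\|_\infty$ nor $\rho$, so we assume that all frequencies are positive.

The field
$$h(t)=\sqrt{2/m}\ \mathrm{Re}\sum_{s\in U}g_s\chi_s(t)$$
has unit variance and covariance $r(t-t')$, where $|r|\le\rho$. Define $w$ and $v$ by
$$w=e^{\lambda h-\lambda^2/2}=1+\lambda h+v.$$
Then $\mathbb Ew(t)=1$ and $\mathbb E\,v(t)v(t')=G(t-t')$, where $G=e^{\lambda^2r}-1-\lambda^2r$.

For $z\ge0$, we have $e^z-1-z\le2(\cosh z-1)\le z\sinh z$. With $y=\Lambda\rho$, convexity gives $\sinh(ay)\le2a\sinh(y/2)$. Therefore,
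$$G^2\le(ay\sinh(ay))^2\le2a^4y^2(\cosh y-1).$$
By Definition 1, $\int G^2\le2a^4\Lambda^2/m$. Let $V^2=\sum_{s\in S}|\int v\chi_s|^2$. By the Cauchy-Schwarz and Bessel inequalities,
$$\mathbb EV^2=\sum_{s\in S}\int G\chi_s\le\sqrt n\,\Big(\int G^2\Big)^{1/2}\le a^2\Lambda\sqrt{2n/m}.$$

Integrate $\sum_sX_s\chi_s$ against $w=1+\lambda h+v$. The constant term contributes zero, and the linear term contributes $\lambda\langle X_U,g\rangle/\sqrt{2m}$. Hence,
$$\frac\lambda{\sqrt{2m}}|\langle X_U,g\rangle|\le\|X\|_\infty\int w+\|X\|\,V.$$
Taking expectations and using $m\le n$, we obtain
$$\mathbb E|\langle X_U,g\rangle|\le n\sqrt{\frac{2P}{a\Lambda}}+2n\sqrt a\le4n(P/\Lambda)^{1/4}.\qquad∎$$

## Appendix B: Proof of Lemma 3

*Step 1: A filter for one concentrated set.* Let $U$ satisfy (1), and put $m=|U|$. Choose $M>\max U-\min U$ so large that the grid $\mathbb G=\{l/M\}\subset\mathbb R/\mathbb Z$ has two properties:

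- Every polynomial with frequencies in $U$ attains at least half of its peak amplitude on $\mathbb G$.
- The set $\Gamma=\{t\in\mathbb G:\rho_U(t)>\delta\}$ satisfies $m\delta^4|\Gamma|/M\ge e^{-L}$.

For $t\in\Gamma$, choose $\omega(t)$ of modulus one with $\omega(t)\sum_{s\in U}\chi_s(t)>0$. For non-empty $\Gamma'\subset\Gamma$, define
$$\varphi_{\Gamma'}(s)=\frac1{|\Gamma'|}\sum_{t\in\Gamma'}\omega(t)\chi_s(t).$$
Then $\sum_{s\in U}\varphi_{\Gamma'}(s)>\delta m$. By Hölder's inequality,
$$\sum_{s\in U}|\varphi_{\Gamma'}(s)|^2\ge\delta^2m,\qquad\sum_{s\in U}|\varphi_{\Gamma'}(s)|^4\ge\delta^4m.\tag{5}$$
By orthogonality, $\sum_{s\bmod M}|\varphi_\Gamma(s)|^4\le M\,E(\Gamma)/|\Gamma|^4$, where the energy is taken in $\mathbb G$. Thus, $E(\Gamma)\ge e^{-L}|\Gamma|^3$. By (F4), there are an absolute constant $C_1$ and a set $\Gamma'\subset\Gamma$ such that
$$M/|\Gamma'|\le e^{C_1L}m,\qquad|\Gamma'+\Gamma'-\Gamma'|\le e^{C_1L}|\Gamma'|.\tag{6}$$
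Put $\varphi=\varphi_{\Gamma'}$. Define $a_s=|\varphi(s)|^2$ on $U$ and $a_s=0$ elsewhere. Then $0\le a_s\le1$. Since (5) holds for every non-empty subset of $\Gamma$, we still have $\sum_sa_s\ge\delta^2m$.

Choose a maximal family of disjoint translates $t_l+\Gamma'$ in $\mathbb G$. By (6), it has at most $e^{C_1L}m$ members. By maximality, each $t\in\mathbb G$ lies in some $t_l+\Gamma'-\Gamma'$. For that $l$,
$$t+\Gamma'\subset W_l:=t_l+\Gamma'+\Gamma'-\Gamma'.\tag{7}$$

*Step 2: The filter suppresses Gaussian peaks.* Let $J\subset S$ be a union of $k$ disjoint blocks of size at most $b$, and let $j(s)$ be the block containing $s$. Let $\xi\in\mathbb R^k$ be standard Gaussian, let $|z_s|\le1$, and write $a(J)=\sum_{s\in J}a_s$. We claim that, for $0<\varepsilon\le1$,
$$\Pr\Big\{\big\|(a_sz_s\xi_{j(s)})_{s\in J}\big\|_\infty^2\le Cb\,a(J)\big(L+\log(1/\varepsilon)\big)\Big\}\ge e^{-\varepsilon m}.\tag{8}$$

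We may assume that $V:=b\,a(J)>0$. Let
$$u(t)=\sum_{s\in J\cap U}\overline{\varphi(s)}\,z_s\xi_{j(s)}\chi_s(t).$$
Applying the Cauchy-Schwarz inequality in each block gives $\mathbb E|u(t)|^2\le V$. As $u(t)$ is a centered Gaussian vector in $\mathbb R^2$, it follows that $\mathbb E\exp(|u(t)|^2/4V)\le2$.

Put $T=4e^{C_1L}/\varepsilon$. For each $l$, consider the event
$$\frac1{|W_l|}\sum_{t\in W_l}\exp\big(|u(t)|^2/4V\big)\le T.$$
It is a closed symmetric convex set of vectors $\xi$. By Markov's inequality, its probability is at least $1-2/T\ge e^{-4/T}$. By (F2), all these events occur together with probability at least $e^{-\varepsilon m}$.

The polynomial in (8) is
$$p(t)=\frac1{|\Gamma'|}\sum_{t'\in\Gamma'}\omega(t')\,u(t+t').$$
When all the events occur, Jensen's inequality, (6), and (7) give $\exp(|p(t)|^2/4V)\le e^{C_1L}T$ for every $t\in\mathbb G$. This proves (8).

*Step 3: Filters that cover most of the allocation.* Start with $\alpha_s=0$ for all $s\in S$. At step $i$, let $U_i=\{s:\alpha_s<1\}$, and stop if $|U_i|<\theta n$. Otherwise, $U_i$ satisfies (1) with some $\delta_i$ and $L_i\le B\delta_i^2$. Add its filter $a^{(i)}$ to $\alpha$.

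At all times, $\alpha_s<2$. Step $i$ increases $\sum_s\alpha_s$ by at least $\delta_i^2\theta n$. Therefore,
$$\sum_i\delta_i^2\le2/\theta,\qquad\sum_iL_i\le2B/\theta.\tag{9}$$
As $L_i>1$, the process stops. Let $A=\{s:\alpha_s\ge1\}$, so that $|S\setminus A|<\theta n$.

*Step 4: Choosing the signs.* Take any $k\ge1$ of the blocks of $A$. Let $J$ be their union, and let $v_1,\dots,v_k$ be the restrictions of $x$ to them. With $z_s=x_s/\alpha_s$,
$$\sum_j\xi_jv_j=\sum_i\big(a^{(i)}_sz_s\xi_{j(s)}\big)_{s\in J}.$$
Apply (8) to the $i$th term with $\varepsilon_i=\theta\delta_i^2k/(2n)$. By (9), $\sum_i\varepsilon_i|U_i|\le k$. Since $L_i\ge\log(4/\delta_i^2)$, we also have
$$L_i+\log(1/\varepsilon_i)\le L_i\,\ell(k),\qquad\ell(k):=2+\log\frac{2n}{\theta k}.$$
The events in (8) are symmetric and convex. By (F2), with probability at least $e^{-k}$,
$$\Big\|\sum_j\xi_jv_j\Big\|_\infty\le C\sum_i\sqrt{b\,a^{(i)}(J)\,L_i\,\ell(k)}\le Cb\sqrt{Bk\,\ell(k)/\theta}.\tag{10}$$
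The last step uses the Cauchy-Schwarz inequality, (9), and $\sum_ia^{(i)}(J)\le2bk$.

Start with all block coefficients equal to zero. Repeatedly apply (F3), with $\alpha=1$ and $\tau=1/2$, to the coefficients that are not yet $\pm1$, using the convex set defined by (10). After $r$ rounds, at most $2^{-r}n$ such coefficients remain. Since $k\ell(k)$ is increasing on $(0,n]$, the final vector satisfies
$$\|x'\|_\infty\le Cb\sqrt{Bn/\theta}\,\sum_{r\ge0}\sqrt{2^{-r}\ell(2^{-r}n)}\le Cb\sqrt{Bn\,\theta^{-1}\log(4/\theta)}.\qquad∎$$

## Appendix C: Proof of Theorem 3

*Lower bound.* Put $\sigma=\sigma(R-\eta)$. Obtain $U$ from $S$ by deleting the $\lfloor(R-\eta)n\rfloor$ subcarriers with the largest $\sigma_s$. By Markov's inequality,
$$\mathcal K_0=\{x\in\mathcal K:\|x_U\|^2\le2n\sigma^2\}$$
has at least half the volume of $\mathcal K$. Consider points of $\mathcal K$ whose restrictions to $U$ are more than $2\sqrt{2n}\,\sigma$ apart. The translates of $\mathcal K_0$ by these points are disjoint subsets of $2\mathcal K$. Hence, there are at most $2\cdot4^n$ such points.

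Take a $\tau$-distorted code of rate at least $R$ and PMEPR $P$, and let $\mathcal X$ be the set of vectors from Lemma 4. Put $\zeta=\beta/5$ and $h=\lfloor6/\eta\rfloor+1$. The points
$$\frac1{2\sqrt{Pn}}\sum_{l=0}^{h-1}\zeta^lx^{(l)},\qquad x^{(0)},\dots,x^{(h-1)}\in\mathcal X,$$
lie in $\mathcal K$. If two sequences first differ at index $l$, their unnormalized sums differ on $U$ by at least
$$\zeta^l\sqrt n\,\big(\beta-2\zeta/(1-\zeta)\big)\ge\zeta^h\sqrt n.$$
There are $|\mathcal X|^h>8^n\ge2\cdot4^n$ sequences. Thus, $\zeta^h/(2\sqrt P)\le2\sqrt{2n}\,\sigma$, which gives $P\ge\zeta^{2h}/(32n\sigma^2)$.

*Upper bound.* Put $\sigma=\sigma(R+\eta)\le1$ and $N=2n$. If $n<2/\eta$, the code $Q^S$ suffices, so let $n\ge2/\eta$.

The body $\mathcal K$ is invariant under $x_s\mapsto e^{i\phi}\chi_s(t)x_s$ for all $\phi$ and $t$. Hence, its real covariance matrix is diagonal, with entry $\sigma_s^2/2$ for both real coordinates of $x_s$. Let $D$ multiply coordinate $s$ by $\sigma_s/\sqrt2$. Then $D^{-1}\mathcal K$ has identity covariance. By (F5) and Markov's inequality,
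$$\mathcal K_1=D^{-1}\mathcal K\cap\{\|z\|^2\le2N\}$$
has volume at least $c^N/2$.

Let $\mathcal F$ be the real span of $D^{-1}v_1,\dots,D^{-1}v_k$. By Brunn's theorem, the central section is the largest section of $\mathcal K_1$ parallel to $\mathcal F$. The projection of $\mathcal K_1$ onto $\mathcal F^\perp$ lies in a ball of radius $\sqrt{2N}$, whose volume is at most $\int e^{\pi(2N-\|z\|^2)}dz=e^{2\pi N}$. Therefore, $\mathcal K_1\cap\mathcal F$ has $k$-dimensional volume at least $e^{-Cn}$. The standard Gaussian density of $\mathcal F$ is at least $(2\pi)^{-k/2}e^{-N}$ on this section, so its Gaussian measure is also at least $e^{-Cn}$.

The vectors $D^{-1}v_j$ are orthogonal and have lengths $l_j\le\sqrt{2b}/\sigma$. We have thus shown that
$$\Pr\Big\{\sum_j\xi_jv_j/l_j\in\mathcal K\Big\}\ge e^{-Cn}.$$
By Anderson's inequality, decreasing the covariance of a centered Gaussian vector cannot decrease the probability of a symmetric convex set. Hence,
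$$\Pr\Big\{\Big\|\sum_j\xi_jv_j\Big\|_\infty\le\sqrt{2b}/\sigma\Big\}\ge e^{-Cn}.$$
Since $k\ge\eta n/b$, (F3) applies with $\alpha=Cb/\eta$ and tolerance $\tau/b$. It gives $y\in[-1,1]^k$ with $\|\sum_jy_jv_j\|_\infty\le C/\sigma$ and at most $\tau n$ attenuated symbols.

Represent each sign class by the codeword whose block signs are those of $y$, taking the positive sign where $y_j=0$. As in Theorem 1, there are at least $q^{Rn}$ classes. Each transmitted vector has at least $(R+\eta-\tau)n\ge\eta n$ unattenuated symbols, and hence energy at least $cn$. The PMEPR is therefore at most $C/(n\sigma^2)$. ∎
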